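\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\g{\gamma}
\def\ssm{\smallsetminus}
\newcommand{\p}{\partial}
\def\Acal{{\mathcal A}}
\def\Hcal{{\mathcal H}}
\def\Ical{{\mathcal I}}
\def\Kcal{{\mathcal K}}
\def\Lcal{{\mathcal L}}
\def\Ncal{{\mathcal N}}
\def\ffrak{\mathfrak{f}}
\def\rfrak{\mathfrak{r}}
\newcommand\lk{\operatorname{lk}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tor{\operatorname{Tor}}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[The Beilinson-Deligne-Goncharov pair]{On the homotopy type of the Beilinson-Deligne-Goncharov pair}
\author{Claude}
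\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Beilinson, in the integral form due to Looijenga, states that the $n$th power of a connected space $X$ is $(n-1)$-connected relative to a certain union of $n+1$ diagonals, and that $H_n$ of this pair is a truncated fundamental group ring.

We determine the pair up to homotopy: for $n\ge 2$ its homotopy fiber is an explicit wedge of suspended smash powers of the loop space of $X$. This yields its homology in all degrees and with all local coefficients, as well as its $n$th homotopy group. We do the same for the union of diagonals defined by any graph that ties every coordinate to a base point, and we show that no other arrangement of diagonals has Beilinson's connectivity.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a connected CW complex, let $a,b\in X$, and write $\Ical$ for the augmentation ideal of the group ring of $\pi=\pi_1(X,a)$. Let $X(n)^a_b\subset X^n$ be the locus where two consecutive terms of the sequence $a,x_1,\dots,x_n,b$ coincide. A path from $a$ to $b$, evaluated at $n$ nondecreasing times, sweeps out a relative $n$-cycle of $(X^n,X(n)^a_b)$. Looijenga (\cite{looij}, Thm.\ 1.1) proved that this pair is $(n-1)$-connected and that these cycles identify its $H_n$ with $\ZZ\pi/\Ical^{n+1}$ if $a\ne b$, and with $\Ical/\Ical^{n+1}$ if $a=b$. This sharpens a theorem of Beilinson that was published by Deligne and Goncharov (\cite{dg}, Prop.\ 3.4).

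That statement stops at degree $n$, has constant coefficients, and concerns one arrangement of diagonals. We remove these three restrictions by finding the homotopy fiber of $X(n)^a_b\subset X^n$, together with its monodromy. For $n\ge 2$ the fiber is
\begin{equation}\label{eqn:intro}
\begin{aligned}
&\textstyle\bigvee_{k=0}^{n}\binom{n+1}{k}\,\Sigma^{n-1}(\Omega X)^{\wedge k} &&\text{if } a\ne b,\\
&\textstyle\bigvee_{k=1}^{n}\binom{n}{k-1}\,\Sigma^{n-1}(\Omega X)^{\wedge k} &&\text{if } a=b,
\end{aligned}
\end{equation}
where the binomial coefficients count wedge summands. From the monodromy we derive a formula for $H_{n+k}(X^n,X(n)^a_b;L)$, for every $k$ and every local system $L$ (Theorem \ref{thm:path}). If $L=\ZZ$ and $a\ne b$, it reads
\[
H_{n+k}(X^n,X(n)^a_b)\cong\pi_k(\ZZ G/\Ical_G^{n+1}),
\]
with $G$ the Kan loop group of $X$. The case $k=0$ is Looijenga's theorem, which we do not use. We also compute $\pi_n$ of the pair, and this corrects Remark 1.2 of \cite{looij}.

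The diagonals that make up $X(n)^a_b$ are indexed by the edges of a path, but our argument applies to any graph. The homotopy fiber is then a union of joins of copies of $\Omega X$, and the multiplicities in its wedge decomposition are given by the chromatic polynomial (Theorem \ref{thm:fiber}). The homology is computed in Theorem \ref{thm:homology}. This is the natural limit of the result. An arrangement of diagonals gives an $(n-1)$-connected pair for all $X$ if and only if it comes from a graph in which every vertex is connected to a base point (Theorem \ref{thm:converse}). For a general arrangement, the fiber is not even determined by the homotopy type of $\Omega X$.

Several special cases have a history. For a star graph the union of diagonals is the fat wedge, whose homotopy fiber was found by Porter \cite{porter}. For the complete graph, the connectivity and the lowest homology group with constant coefficients were studied by Moriyama \cite{moriyama} and by Looijenga and Stavrou \cite{ls}. Dupont and Hain (\cite{dh}, \S 9) give a cyclic version of Beilinson's theorem, and Enriquez and Lecomte \cite{el} construct the integral comparison map for arbitrary spaces. With constant coefficients, the chains of $(X^n,X(n)^a_a)$ form a truncated cobar construction. The relation between the cobar filtration and powers of the augmentation ideal goes back to Bousfield and Curtis \cite{bc} and Stallings \cite{stallings}, and that case of Theorem \ref{thm:path} is close to their work.

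Our combinatorial tools are Whitney's broken circuits \cite{whitney} and the Cohen-Macaulay property of the complex that they define \cite{bjorner}. For a discrete loop group the fiber is a relative of the Dowling posets (see \cite{bg}). Splittings of the kind used in Step 4 below occur in \cite{bww} and \cite{carnero}. We include proofs of what we need from these sources. To our knowledge, the determination of the fiber for a general space and graph, the theorem with local coefficients and the converse are new.

\smallskip
In all that follows $X$ is a connected CW complex. Products and joins are compactly generated, paths are composed from right to left, and we do not distinguish a simplicial set from its realization. A space is $(-1)$-connected if it is nonempty, and every space is $(-2)$-connected. The augmentation ideal of a group $H$ is denoted $\Ical_H$. Our reference for simplicial methods is \cite{gj}, Chapters IV and V.

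\section{The homotopy fiber}\label{sect:fiber}
Let $V$ be a set of $n\ge1$ elements and $B$ a finite, possibly empty, subset of $X$. By a \emph{graph} we mean a finite graph $\Gamma$ without loops whose vertex set is $V\sqcup B$. Multiple edges are allowed. We totally order the edge set $E$ and orient each edge $e$, say from $e^-$ to $e^+$. For $x\in X^V$ and $b\in B$ we put $x_b:=b$, and we define
\[
\textstyle D_e:=\{x\in X^V: x_{e^-}=x_{e^+}\},\qquad D_S:=\bigcap_{e\in S}D_e,\qquad X(\Gamma):=\bigcup_{e\in E}D_e .
\]
We call $S\subset E$ \emph{consistent} if no path in $S$ joins two distinct points of $B$. Let $c(S)$ be the number of components of the graph $(V\sqcup B,S)$ that miss $B$. Then $D_S\cong X^{c(S)}$ if $S$ is consistent, and $D_S$ is empty otherwise. The \emph{rank} of $\Gamma$ is $r:=n-c(E)$, and we assume that $r\ge1$. We say that $\Gamma$ is \emph{rooted} if $r=n$, that is, if every vertex is connected to $B$. The \emph{chromatic polynomial} $\chi_\Gamma(t)$ counts the maps $V\sqcup B\to\{1,\dots,t\}$ that extend a given injection on $B$ and separate the two ends of every edge.

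The consistent sets form a simplicial complex $\Ncal$. The \emph{broken circuit complex} $\Kcal\subset\Ncal$ consists of the consistent $S$ with the following property: there is no $f\in E$ whose ends are joined by a path in $S$ all of whose edges are $>f$. Such an $S$ is a forest with at most one point of $B$ in each tree. Hence $c(S)=n-|S|$ and $|S|\le r$. For a space $Y$ we put
\[
\textstyle J(Y):=\bigcup_{S\in\Kcal}Y^{*S},
\]
the union being taken in the join $Y^{*E}$ of copies of $Y$ indexed by $E$. A point of $J(Y)$ is a convex combination $\sum_{e\in S}t_e\langle e,g_e\rangle$ with $S\in\Kcal$ and with \emph{labels} $g_e\in Y$. If $Y$ is a group, then $Y^V$ acts on the labels from the right by
\begin{equation}\label{eqn:action}
g_e\mapsto h_{e^+}^{-1}\,g_e\,h_{e^-}\qquad (h\in Y^V,\ h_b:=1\text{ for }b\in B).
\end{equation}

A homotopy relative to $B$, applied to all coordinates at once, preserves each $D_e$. So the homotopy type of $(X^V,X(\Gamma))$ depends only on that of $X$ relative to $B$, and we are free to choose a model. Let $B_+:=B$ if $B\neq\emptyset$, and let $B_+$ consist of one point of $X$ otherwise. Fix $o\in B_+$ and put $\pi:=\pi_1(X,o)$ and $\Ical:=\Ical_\pi$.

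For a group $H$, let $W(H)$ be the contractible simplicial set with $W(H)_q=(B_+\times H)^{q+1}$, whose faces and degeneracies omit and repeat entries. The group $H$ acts freely on it from the right. The quotient $K(H):=W(H)/H$ is the nerve of the groupoid with object set $B_+$ in which every hom set is $H$. We write $\tilde b$ for the vertex $(b,1)$ of $W(H)$. For a simplicial group $G$, we let $W(G)$ and $K(G)$ be the diagonals of the bisimplicial sets $W(G_p)_q$ and $K(G_p)_q$. Then $W(G)\to K(G)$ is a universal principal $G$-bundle, and the vertex set of $K(G)$ is $B_+$.

Choose $G$ such that $K(G)\simeq X$. One may take Kan's loop group, and then every $G_p$ is free. Since $X$ is connected and $B_+\subset X$ is a cofibration, the equivalence can be deformed into one that is the identity on $B_+$. It is then an equivalence relative to $B_+$. We may therefore assume that $X=K(G)$, so that $G\simeq\Omega X$ and $\pi_0G=\pi$. The preimage $\Phi(G)$ of $X(\Gamma)$ in the contractible space $W(G)^V$ is the homotopy fiber of $X(\Gamma)\subset X^V$. The group $G^V$ acts freely on it, with orbit space $X(\Gamma)$.

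\begin{theorem}\label{thm:fiber}
The homotopy fiber $\Phi(G)$ of $X(\Gamma)\subset X^V$ is connected with $J(G)$ by $G^V$-equivariant weak equivalences that are natural in $G$. The pair $(X^V,X(\Gamma))$ is $(r-1)$-connected, and for $r\ge2$ we have
\[
\textstyle J(G)\simeq\bigvee_{k=0}^r c_k\,\Sigma^{r-1}(\Omega X)^{\wedge k},
\]
where $(\Omega X)^{\wedge 0}=S^0$ and the multiplicities $c_k$ are given by
\[
\textstyle \sum_k c_kq^k=(-1)^r(1+q)^n\,\chi_\Gamma\big(\frac1{1+q}\big).
\]
\end{theorem}

\begin{proof}
We abbreviate $W:=W(G)$ and $\Phi:=\Phi(G)$, and write $\tilde D_S\subset W^V$ for the preimage of $D_S$. For $y\in W^V$ and $b\in B$ we put $y_b:=\tilde b$.
\vskip2mm

\emph{Step 1: The homotopy type of $\tilde D_S$.}

For a simplex $y$ of $\tilde D_e$ there is a unique $g_e(y)\in G$ with $y_{e^-}=y_{e^+}g_e(y)$. These labels define a simplicial map $\tilde D_S\to G^S$, which is equivariant for the action \eqref{eqn:action}. Let $S$ be consistent, and let $Z_S\subset G^S$ be the $G^V$-orbit of the trivial labeling.

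Choose a root in every component of $(V\sqcup B,S)$, taking the point of $B$ if there is one. A simplex $y$ of $\tilde D_S$ amounts to its coordinates at the $c(S)$ roots outside $B$, together with elements $h_v\in G$ such that $y_v=y_{\mathrm{root}}h_v$. These $h_v$ are arbitrary, except that they equal $1$ at the roots. We have $g_e=h_{e^+}^{-1}h_{e^-}$, and this formula defines a bijection from the set of such $h$ onto $Z_S$. Thus $\tilde D_S\cong Z_S\times W^{c(S)}$, and $\tilde D_S\to Z_S$ is a weak equivalence. If $S\in\Kcal$, then each component is a tree, and so $Z_S=G^S$.
\vskip2mm

\emph{Step 2: Comparison of $\Phi$ with $J(G)$.}

Let $\Lcal$ be either $\Kcal$ or $\Ncal$, and consider the equivariant maps
\begin{equation}\label{eqn:zigzag}
\Phi\longleftarrow\hocolim_{\emptyset\ne S\in\Lcal}\tilde D_S\longrightarrow\hocolim_{\emptyset\ne S\in\Lcal}Z_S .
\end{equation}
The middle term is the diagonal of the bisimplicial set whose $(p,q)$-simplices are the tuples $(e_0\le\dots\le e_q;y)$ with $S=\{e_0,\dots,e_q\}\in\Lcal$ and $y\in(\tilde D_S)_p$. The right hand term is defined in the same way. A bisimplicial map that is a weak equivalence for each fixed $p$, or for each fixed $q$, is one on diagonals. So the right hand map is a weak equivalence by Step 1.

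For the left hand map we fix $p$. The fiber over $y\in\Phi_p$ is the full subcomplex of $\Lcal$ on $F:=\{e: y\in\tilde D_e\}$, which is a nonempty consistent set. For $\Lcal=\Ncal$ this fiber is a simplex. For $\Lcal=\Kcal$ it is a cone with apex $m:=\min F$. To see this, let $S\in\Kcal$ be contained in $F$, and suppose that the ends of some $f\in E$ are joined by a path in $S\cup\{m\}$ whose edges are $>f$. This path lies in $F$, which forces $f\in F$. Hence $f\ge m$, so the path avoids $m$, and this contradicts $S\in\Kcal$.

So both maps in \eqref{eqn:zigzag} are weak equivalences. For $\Lcal=\Kcal$ the right hand term is $J(G)$, and this proves the first assertion. For $\Lcal=\Ncal$ we denote the right hand term by $N(G)$. It follows that $J(G)\subset N(G)$ is a weak equivalence as well.
\vskip2mm

\emph{Step 3: The link $\lk S$ of any $S\in\Kcal$ is $(r-2-|S|)$-connected.}

We use induction on $|E|$, and for this purpose we allow $n=0$ and $r=0$. There is nothing to prove if $E=\emptyset$. Otherwise let $e:=\max E$. The faces of $\Kcal$ that avoid $e$ form the broken circuit complex $\Kcal'$ of $\Gamma\ssm e$. If $\{e\}\notin\Kcal$, then $e$ has both ends in $B$ or is parallel to another edge. In that case $\Gamma\ssm e$ has rank $r$ and $\Kcal=\Kcal'$, so we are done.

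Suppose that $\{e\}\in\Kcal$. The contraction $\Gamma/e$ is then a graph without loops of rank $r-1$, where the merged vertex belongs to $B$ if an end of $e$ does. As $e$ is the largest edge, the definition shows that the link of $e$ is the broken circuit complex $\Kcal''$ of $\Gamma/e$. This settles the faces that contain $e$.

Now let $S\in\Kcal'$. If $\Gamma\ssm e$ has rank $r-1$, then $e$ lies on no cycle and on no simple path between two points of $B$. Then $\Kcal$ and $\lk S$ are cones with apex $e$. If $\Gamma\ssm e$ has rank $r$, then $\lk_{\Kcal'}S$ is $(r-2-|S|)$-connected. The complex $\lk S$ either equals it, or is obtained from it by attaching a cone over the $(r-3-|S|)$-connected subcomplex $\lk_{\Kcal''}S$. This completes the induction.

Since $\dim\lk S\le r-1-|S|$, the link is homotopy equivalent to a wedge of $(r-1-|S|)$-spheres. An Euler characteristic count gives their number as
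\[
\textstyle \beta_S=\sum_{S\subset T\in\Kcal}(-1)^{r-|T|}.
\]
When $|S|=r$, the link is the empty $(-1)$-sphere and $\beta_S=1$.
\vskip2mm

\emph{Step 4: The splitting.}

Let $Y$ be a CW complex with a base vertex $1$. For $S\in\Kcal$ consider the subcomplex $P_S:=Y^{*S}*\lk S$ of $J(Y)$, in which the vertices of $\lk S$ carry the label $1$. For $z=\sum t_e\langle e,g_e\rangle$, let $\sigma(z)$ be the set of $e$ with $t_e>0$ and $g_e\ne1$. Then $z\in P_{\sigma(z)}$, and $z\in P_S$ implies $\sigma(z)\subset S$.

List the faces of $\Kcal$ by nondecreasing size. For $S\ne\emptyset$, the complex $P_S$ meets the union of its predecessors in $\{z\in P_S:\sigma(z)\ne S\}$. This is $\bigcup_{e\in S}Q_e$, where $Q_e$ is obtained from $P_S$ by replacing the join factor $Y$ with index $e$ by the point $1$. Every intersection of some of the $Q_e$ is a cone, so their union is contractible.

Thus $J(Y)$ is assembled from the $P_S$ by gluing along contractible subcomplexes. It is therefore equivalent to a one-point union of the $P_S$, and the inclusions induce an isomorphism $\bigoplus_S\tilde H_*(P_S)\cong\tilde H_*(J(Y))$. By Step 3 and the formula $Y*Y'\simeq\Sigma Y\wedge Y'$, the space $P_S$ is a wedge of $\beta_S$ copies of $\Sigma^{r-1}Y^{\wedge|S|}$. It follows that $J(Y)$ is $(r-2)$-connected and that
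\begin{equation}\label{eqn:bottom}
\textstyle\tilde H_{r-1}(J(Y))\cong\bigoplus_{S\in\Kcal}\tilde H_0(Y)^{\otimes S}\otimes\tilde H_{r-1-|S|}(\lk S),
\end{equation}
naturally in the pointed space $Y$. For $r\ge2$ all $P_S$ are connected, so that the wedge is unambiguous. Taking $Y=G$ gives the asserted connectivity and decomposition, with $c_k=\sum_{|S|=k}\beta_S$. Hence
\begin{equation}\label{eqn:count}
\textstyle \sum_kc_kq^k=\sum_{T\in\Kcal}(-1)^{r-|T|}(1+q)^{|T|}.
\end{equation}

Finally, replace $X$ by a set of $t$ elements that contains $B$. The cone argument of Step 2 shows that the sum of $(-1)^{|T|}$ over the $T\in\Kcal$ with $x\in D_T$ is $0$ if $x\in X(\Gamma)$ and $1$ otherwise. Summing over $x$ gives Whitney's formula $\chi_\Gamma(t)=\sum_{T\in\Kcal}(-1)^{|T|}t^{n-|T|}$. With \eqref{eqn:count} this yields the stated expression for the $c_k$.
\end{proof}

\section{The homology groups}\label{sect:homology}
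For a discrete group $H$ we define the right $H^V$-module
\[
M(H):=\tilde H_{r-1}(J(H))=\tilde H_{r-1}(N(H)).
\]
The second description shows that it does not depend on the order on $E$. The first identifies it with the kernel of the simplicial boundary map
\[
\textstyle\bigoplus_{S\in\Kcal,\,|S|=r}\ZZ[H^S]\to\bigoplus_{S\in\Kcal,\,|S|=r-1}\ZZ[H^S].
\]
We identify a local system $L$ on $X^V$ with its stalk at $(o,\dots,o)$, which is a left $\pi^V$-module and hence also a $G_p^V$-module.

\begin{theorem}\label{thm:homology}
Let $L$ be a local system on $X^V$.
\begin{enumerate}
\item[(i)] We have $H_j(X^V,X(\Gamma);L)=0$ for $j<r$, and
\[
H_r(X^V,X(\Gamma);L)\cong M(\pi)\otimes_{\pi^V}L.
\]
\item[(ii)] If $X$ is aspherical, then for all $k$,
\[
H_{r+k}(X^V,X(\Gamma);L)\cong\Tor_k^{\ZZ[\pi^V]}(M(\pi),L).
\]
\item[(iii)] If $\Gamma$ is rooted and every $G_p$ is free, then for all $k\ge0$,
\[
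H_{n+k}(X^V,X(\Gamma);L)\cong\pi_k\big([p]\mapsto M(G_p)\otimes_{G_p^V}L\big).
\]
\end{enumerate}
\end{theorem}

The hypothesis on $G$ in (iii) is no restriction on $X$, for Kan's loop group satisfies it.

\begin{proof}
Let $G^\circ$ be the identity component of $G$. Then $\hat X:=W(G)/G^\circ$ is the universal cover of $X$. Denote by $\hat A\subset\hat X^V$ the preimage of $X(\Gamma)$. The groups in question form the homology of $C_*(\hat X^V,\hat A)\otimes_{\pi^V}L$, and $C_*(\hat X^V,\hat A)$ consists of free modules.

The map $(W(G)^V,\Phi(G))\to(\hat X^V,\hat A)$ is a bundle with connected fiber over a simply connected base. By the Serre spectral sequence it induces an isomorphism on $H_d$ whenever the base pair has no homology in degrees $<d$. By Theorem \ref{thm:fiber} and \eqref{eqn:bottom}, the homology of the total pair vanishes in degrees $<r$, and in degree $r$ it is
\[
\tilde H_{r-1}(J(G))\cong\tilde H_{r-1}(J(\pi))=M(\pi).
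\]
Induction on $d$ shows that the same holds for the base pair. These identifications are equivariant and natural in $G$, and (i) follows.

If $X$ is aspherical, we may take $G=\pi$. As $\dim J(\pi)\le r-1$, the complex $C_*(\hat X^V,\hat A)$ then has homology in degree $r$ only. This gives (ii).

For (iii), consider the bisimplicial abelian group of unnormalized chains
\begin{equation}\label{eqn:double}
C_{p,q}:=C_q\big(W(G_p)^V,\Phi(G_p)\big)\otimes_{G_p^V}L .
\end{equation}
Its diagonal is $C_*(\hat X^V,\hat A)\otimes_{\pi^V}L$. By the Eilenberg-Zilber theorem, the total complex has the same homology as the diagonal. For fixed $p$, the homology of $C_{p,*}$ is that of the pair which $\Gamma$ defines for the space $K(G_p)$, with coefficients in $L$. By (i) it vanishes in degrees $q<n$, and in degree $n$ it is naturally $M(G_p)\otimes_{G_p^V}L$. Since $G_p$ is free, $K(G_p)$ is equivalent relative to $B$ to a simplicial set $Y$ of dimension $\le1$. As $\dim Y^V\le n$, the homology also vanishes for $q>n$. So the spectral sequence of \eqref{eqn:double} is concentrated in the row $q=n$, which proves (iii).
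\end{proof}

\begin{example}\label{example:complete}
Let $V=\{1,\dots,n\}$, let $B$ be a single point, which we number $0$, and let $\Gamma$ be the complete graph. Orient the edges upward and order them in such a way that $e^+$ is nondecreasing in $e$. The two edges of a cycle at its highest vertex are then its largest edges. It follows that $\Kcal$ consists of the sets in which no two edges have the same upper end. So the homotopy fiber is the join
\[
\Omega X*(\Omega X\sqcup\Omega X)*\cdots*(\Omega X\sqcup\dots\sqcup\Omega X),
\]
whose $j$th factor has $j$ copies of $\Omega X$, and
\[
\textstyle M(\pi)=\bigotimes_{j=1}^n\ker\big(\bigoplus_{0\le i<j}\ZZ\pi\to\ZZ\big).
\]
Here $h\in\pi^n$ acts on the summand $(i,j)$ by $g\mapsto h_j^{-1}gh_i$, with $h_0=1$. For a finite complex $X$, the coinvariants of this module are the Borel-Moore $H_n$ of the space of $n$ distinct numbered points in $X\ssm B$. That group is described in \cite{ls} by means of a presentation of $\pi$. The present formula needs no presentation and allows local coefficients.
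\end{example}

\section{The truncated group ring}\label{sect:trunc}
We now take $V=\{1,\dots,n\}$, $B=\{a,b\}$ and $o=a$, where $a=b$ is allowed. We give $a$ the number $0$ and $b$ the number $n+1$. Let $\Gamma$ have the edges $e_0<\dots<e_n$, with $e_i$ going from $i$ to $i+1$. This graph is rooted and $X(\Gamma)=X(n)^a_b$.

For a group $H$ and a left $H^n$-module $L$, define $\mu:\ZZ[H^{n+1}]\otimes L\to\ZZ H\otimes L$ by
\[
\mu\big((g_n,\dots,g_0)\otimes v\big):=g_n\cdots g_0\otimes(p_n^{-1},\dots,p_1^{-1})v,\qquad p_i:=g_{i-1}\cdots g_0 .
\]
The \emph{truncated group ring with coefficients in $L$} is the abelian group
\[
\Lambda_n(H;L):=(\ZZ H\otimes L)\big/\mu\big(\Ical_H^{\otimes(n+1)}\otimes L\big)\qquad\text{if }a\ne b.
\]
If $a=b$, we use the same symbol for the further quotient by $1\otimes L$. So $\Lambda_n(H;\ZZ)$ is $\ZZ H/\Ical_H^{n+1}$ in the first case and $\Ical_H/\Ical_H^{n+1}$ in the second.

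Let $P$ be the space of paths from $a$ to $b$, and let $\triangle^n$ be the simplex $0\le t_1\le\dots\le t_n\le1$. Evaluation gives a map
\[
P\times(\triangle^n,\p\triangle^n)\to(X^n,X(n)^a_b),\qquad(\g,t)\mapsto(\g(t_n),\dots,\g(t_1)).
\]
It sends $P\times\{0\}$ to the point $(a,\dots,a)$, and this trivializes the pull-back of any local system $L$. We thus get homomorphisms
\[
\kappa:H_k(P;L)\to H_{n+k}(X^n,X(n)^a_b;L),
\]
where the coefficients on the left are constant. For $k=0$ and $L=\ZZ$ this is the map of \cite{looij}.

For $g\in G_p$, let $\tilde g$ be the edge of $W(G_p)$ from $\tilde a$ to $\tilde bg$. These edges contract the fiber $\tilde bG$ of $W(G)\to X$ onto $\tilde a$. Their images in $X$ therefore define a weak equivalence $G\to P$. We use it to identify $H_k(P;L)$ with $\pi_k(\ZZ G\otimes L)$.

\begin{theorem}\label{thm:path}
Let $L$ be a local system on $X^n$ and choose $G$ with every $G_p$ free. The homology of $(X^n,X(n)^a_b)$ with coefficients in $L$ vanishes in degrees $<n$, and for every $k\ge0$ there is an isomorphism
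\[
H_{n+k}(X^n,X(n)^a_b;L)\cong\pi_k\,\Lambda_n(G;L)
\]
under which $\kappa$ is induced by the projection $\ZZ G\otimes L\to\Lambda_n(G;L)$. In particular, $\kappa$ induces an isomorphism $\Lambda_n(\pi;L)\cong H_n(X^n,X(n)^a_b;L)$.
\end{theorem}

\begin{proof}
\emph{Step 1: The module $M(H)$.}

If $a\ne b$, the consistent sets are the proper subsets of $E$, and $N(H)$ is the $(n-1)$-skeleton of the join $H^{*(n+1)}$. If $a=b$, then $E$ is also consistent, and we must add the $n$-simplices $(g_n,\dots,g_0)$ with $g_n\cdots g_0=1$. These form the $H^n$-orbit of $(1,\dots,1)$.

The augmented chain complex of $H^{*(n+1)}$ is a shift of the $(n+1)$st tensor power of $\ZZ H\to\ZZ$. Its only homology is $\Ical_H^{\otimes(n+1)}$, in degree $n$. So the boundary map induces an isomorphism
\begin{equation}\label{eqn:M}
M(H)\cong\ZZ[H^{n+1}]\big/\Ical_H^{\otimes(n+1)}\qquad\text{if }a\ne b.
\end{equation}
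If $a=b$, we must also divide out by the submodule generated by $(1,\dots,1)$.

The action \eqref{eqn:action} of $H^n$ on $H^{n+1}$ is free and preserves the product $g_n\cdots g_0$. Moreover,
\[
(g_n,\dots,g_0)=(g_n\cdots g_0,1,\dots,1)\cdot(p_n^{-1},\dots,p_1^{-1}).
\]
Hence $\mu$ induces an isomorphism $\ZZ[H^{n+1}]\otimes_{H^n}L\cong\ZZ H\otimes L$, and so $M(H)\otimes_{H^n}L\cong\Lambda_n(H;L)$. Theorem \ref{thm:homology} now gives the vanishing and the asserted isomorphisms. Since $\pi_0$ commutes with cokernels and tensor products, we also have $\pi_0\Lambda_n(G;L)=\Lambda_n(\pi;L)$.
\vskip2mm

\emph{Step 2: The map $\kappa$.}

Let first $H$ be discrete and $g\in H$. Consider the simplex $s_g:=\tilde g^n|\triangle^n$ of $W(H)^n$. Put $t_0=0$ and $t_{n+1}=1$. The facet $t_i=t_{i+1}$ of $\triangle^n$ maps into $\tilde D_{e_i}$, with label $1$ if $i<n$ and with label $g$ if $i=n$.

The covering of $\p\triangle^n$ by its facets has contractible intersections, indexed by the nonempty proper subsets of $E$. So it gives a diagram of weak equivalences like \eqref{eqn:zigzag}, which connects $\p\triangle^n$ with the boundary of the simplex on $E$. The map $s_g$ sends this diagram to \eqref{eqn:zigzag} for $\Lcal=\Ncal$. On the right hand terms it induces the inclusion of the boundary of $(g,1,\dots,1)$ in $N(H)$. Thus the class of $s_g\otimes v$ corresponds to that of $g\otimes v$ in $\Lambda_n(H;L)$, up to a sign that depends only on $n$.

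Now let $H$ run through the $G_p$. The $s_g$ define a bisimplicial map
\[
\ZZ G_p\otimes C_q(\triangle^n,\p\triangle^n)\otimes L\to C_{p,q}
\]
to \eqref{eqn:double}, whose diagonal is the evaluation map that defines $\kappa$. Both spectral sequences are concentrated in the row $q=n$, and we have just seen that on this row the map is the projection, up to sign. We absorb the signs in the isomorphisms.
\end{proof}

In the next degree this gives an extension of Hopf's exact sequence for $H_2(X)$, which is the case $n=1$.

\begin{corollary}\label{cor:hopf}
There is an exact sequence
\[
\ZZ\pi\otimes\pi_2(X)\xrightarrow{\kappa}H_{n+1}(X^n,X(n)^a_b)\to\underbrace{\Ical\otimes_\pi\cdots\otimes_\pi\Ical}_{n+1}\to\Ical^{n+1}\to0 .
\]
If $\pi_2(X)=0$ and $\pi$ is presented as a quotient of a free group $F$, with $\ffrak:=\Ical_F$ and $\rfrak:=\ker(\ZZ F\to\ZZ\pi)$, then
\[
\textstyle H_{n+1}(X^n,X(n)^a_b)\cong(\rfrak\cap\ffrak^{n+1})\big/\sum_{i+j=n}\ffrak^i\rfrak\ffrak^j .
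\]
\end{corollary}

\begin{proof}
For a free group $H$, the ideal $\Ical_H$ is a free module, so that $\Ical_H^{n+1}$ is its $(n+1)$st tensor power over $\ZZ H$. Hence $\pi_0(\Ical_G^{n+1})$ is the $(n+1)$st tensor power of $\Ical$ over $\ZZ\pi$. The sequence is now part of the homotopy sequence of $\Ical_G^{n+1}\subset\ZZ G$ (of $\Ical_G^{n+1}\subset\Ical_G$ if $a=b$), because $H_1(\Omega X)\cong\ZZ\pi\otimes\pi_2(X)$. For the last formula, note that the tensor power of $\Ical=\ffrak/\rfrak$ equals $\ffrak^{n+1}/\sum_{i+j=n}\ffrak^i\rfrak\ffrak^j$.
\end{proof}

\begin{example}
Let $B=\emptyset$ and let $\Gamma$ be a cycle of length $n\ge2$, so that $r=n-1$. As in Step 1 above, $M(\pi)$ is the quotient of $\ZZ[\pi^n]$ by $\Ical^{\otimes n}$ and by the labelings with product $1$. The orbit of a labeling is now determined by the conjugacy class of its product. So $H_{n-1}(X^n,X(\Gamma))$ is the free abelian group on the conjugacy classes of $\pi$, modulo the image of $\ZZ1+\Ical^n$. Compare \cite{dh}, \S 9.
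\end{example}

With constant coefficients, no rooted graph sees more of $\pi$ in degree $n$ than the path does. For the complete graph a statement of this type is in \cite{ls}. The proof uses the familiar cross effect argument for polynomial functors.

\begin{corollary}\label{cor:nilpotent}
Let $\Gamma$ be any rooted graph and put $\Hcal(H):=M(H)\otimes_{H^V}\ZZ$, so that $H_n(X^V,X(\Gamma))\cong\Hcal(\pi)$. If $R\subset\pi$ is a normal subgroup contained in $1+\Ical^{n+1}$, then $\Hcal(\pi)\to\Hcal(\pi/R)$ is an isomorphism. This applies to the $(n+1)$st term of the lower central series.
\end{corollary}

\begin{proof}
By \eqref{eqn:bottom}, the abelian group $M(H)$ is naturally a finite direct sum of tensor powers of $\Ical_H$. Let $H:=\pi\times_{\pi/R}\pi$. Its two projections have a common section, and so $\Hcal(\pi/R)$ is the coequalizer of the induced maps $\Hcal(H)\rightrightarrows\Hcal(\pi)$. Also, every element of $\Hcal(H)$ comes from a free group $F$ of some finite rank $m$ that maps to $H$. The two resulting elements of $\Hom(F,\pi)=\pi^m$ are congruent modulo $\Ical_{\pi^m}^{n+1}$. It therefore suffices to show that $\ZZ[\pi^m]\to\Hom(\Hcal(F),\Hcal(\pi))$ kills $(u_n-1)\cdots(u_0-1)$ for all $u_i\in\pi^m$.

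Let $F'$ be the free product of copies $F_n,\dots,F_0$ of $F$. Let $\delta:F\to F'$ send each generator to the product of its copies, in this order, and let $u:F'\to\pi$ be $u_i$ on $F_i$. For $U\subset\{0,\dots,n\}$, let $p_U$ be the endomorphism of $F'$ that kills the $F_i$ with $i\in U$ and fixes the others. The element in question is $\sum_U(-1)^{|U|}u\,p_U\delta$.

Now $\Hcal(F')$ is the group of normalized relative $n$-cycles of $(Y^V,Y(\Gamma))$, where $Y\subset K(F')$ consists of the edges $1:o\to b$ and one loop at $o$ for each generator. The map $p_U$ acts on $Y$ by collapsing loops. A simplex of $Y^V$ involves at most $n$ loops, so it avoids those of some $F_i$. It is therefore killed by $\sum_U(-1)^{|U|}p_U$.
\end{proof}

\begin{remark}
If $X$ is a complex algebraic variety, then $(X^V,X(\Gamma))$ is a pair of varieties. So Theorem \ref{thm:path} gives a motivic description, and in particular a mixed Hodge structure, to every homotopy group of the simplicial ring $\ZZ G/\Ical_G^{n+1}$. Theorem \ref{thm:homology} does the same for the coinvariants of $M(\pi)$, for any graph.
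\end{remark}

\section{The homotopy groups}\label{sect:homotopy}
We return to a general graph. For $j\ge2$, Theorem \ref{thm:fiber} identifies $\pi_j(X^V,X(\Gamma))$ with $\pi_{j-1}J(G)$. It also determines the loop space of $X(\Gamma)$.

\begin{theorem}\label{thm:homotopy}
If $r\ge2$, then there is a weak equivalence
\[
\textstyle\Omega X(\Gamma)\simeq(\Omega X)^n\times\Omega\big(\bigvee_{k=0}^rc_k\,\Sigma^{r-1}(\Omega X)^{\wedge k}\big).
\]
The group $\pi_r(X^V,X(\Gamma))$ is $M(\pi)$ if $r\ge3$, and it is a free group with abelianization $M(\pi)$ if $r=2$. The Hurewicz map to $H_r(X^V,X(\Gamma))$ is given by passage to the $\pi^V$-coinvariants of $M(\pi)$.
\end{theorem}

\begin{proof}
In the fiber sequence $\Omega X(\Gamma)\to\Omega X^V\to J(G)$, the last map is an orbit map $G^V\to J(G)$. Take the orbit of a vertex $\langle e,1\rangle$. It lies in the copy of $G$ indexed by $e$. Since $r\ge2$, the link of $e$ in $\Kcal$ is nonempty, and so this copy is contractible in $J(G)$. The orbit map is therefore null-homotopic. Hence the principal fibration $\Omega X(\Gamma)\to\Omega X^V$, whose fiber is $\Omega J(G)$, has a section. This gives the product decomposition.

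The remaining assertions follow from the Hurewicz theorem for $J(G)$, from the fact that a suspension has a free fundamental group, and from the proof of Theorem \ref{thm:homology}(i).
\end{proof}

\begin{corollary}\label{cor:homotopy}
For $n\ge2$ the homotopy fiber of $X(n)^a_b\subset X^n$ is given by \eqref{eqn:intro}. For $n\ge3$ and $a\ne b$ we have
\[
\pi_n(X^n,X(n)^a_b)\cong\ZZ\pi^{\otimes(n+1)}\big/\Ical^{\otimes(n+1)},
\]
with tensor products over $\ZZ$. For $a=b$ one also divides out by the tuples whose product is $1$. For all $n\ge2$ and all $a,b$, the Hurewicz map of the pair in degree $n$ is injective only if $X$ is simply connected.
\end{corollary}

\begin{proof}
If $a\ne b$, then $\Kcal$ consists of the proper subsets of $E$, and \eqref{eqn:count} equals $(1+q)^{n+1}-q^{n+1}$. If $a=b$, the face $\{e_1,\dots,e_n\}$ is removed and we get $q(1+q)^n-q^{n+1}$. This proves \eqref{eqn:intro}. The formula for $\pi_n$ is \eqref{eqn:M}.

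In both cases $S=\{e_0,\dots,e_{n-1}\}$ is a face of $\Kcal$, so that $M(\pi)$ contains $\Ical^{\otimes S}$. An element $g$ of the $n$th factor of $\pi^n$ acts on this submodule as left multiplication by $g^{-1}$ in one tensor factor. If $g\ne1$, this action is nontrivial, because $(g^{-1}-1)(g-1)\ne0$. So passage to coinvariants is not injective.
\end{proof}

\begin{remark}
Remark 1.2 of \cite{looij} (in the arXiv version) identifies $\pi_n$ of the pair with the truncated group ring. This is true for the quotient space $X^n/X(n)^a_b$, but by the corollary the Hurewicz map of the pair itself is not an isomorphism unless $\pi$ is trivial. For example, if $X$ is a circle, $n=2$ and $a=b$, then $X(2)^a_a$ is a wedge of three circles in a torus. The relative $\pi_2$ is the kernel of a surjection from a free group of rank $3$ onto $\ZZ^2$, whereas $\Ical/\Ical^3\cong\ZZ^2$.
\end{remark}

\section{The other diagonal arrangements}\label{sect:converse}
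Regard $B$ now as an abstract finite set, to be embedded in $X$. A \emph{diagonal arrangement} is a family $\Acal$ of nonempty consistent sets of edges of the complete graph on $V\sqcup B$. It defines $X(\Acal):=\bigcup_{S\in\Acal}D_S$. Every union of nonempty proper subspaces of $X^V$ cut out by equations $x_u=x_v$ and $x_v=b$ is of this form.

\begin{theorem}\label{thm:converse}
For a diagonal arrangement $\Acal$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(X^V,X(\Acal))$ is $(n-1)$-connected for every $X\supset B$.
\item[(ii)] For a circle $T\supset B$, we have $H_j(T^V,T(\Acal))=0$ for all $j<n$.
\item[(iii)] There is a rooted graph $\Gamma$ with $X(\Acal)=X(\Gamma)$ for every $X\supset B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:fiber} shows that (iii) implies (i), and (i) clearly implies (ii). Assume (ii). Let $\Gamma$ be the graph formed by the one-element members of $\Acal$, and put $A:=T(\Acal)$ and $A_1:=T(\Gamma)$. These are finite unions of translated subtori, and $\dim(A\ssm A_1)\le n-2$. So $H_{n-1}(A,A_1)=0$, and the exact sequence of the triple $(T^V,A,A_1)$ gives $H_{n-1}(T^V,A_1)=0$.

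Suppose that a component of $\Gamma$ misses $B$. Simultaneous rotation of the coordinates in that component preserves $A_1$. Hence $(T^V,A_1)\cong T\times(T^{n-1},A')$, where $\dim A'<n-1$. The fundamental class of $T^{n-1}$ then gives a nonzero element of $H_{n-1}(T^V,A_1)$, which is a contradiction. So $\Gamma$ is rooted.

By Theorem \ref{thm:fiber}, we now have $H_j(T^V,A_1)=0$ for $j<n$. The sequence of the triple gives $H_j(A,A_1)=0$ for $j\le n-2$. If $A\ne A_1$, choose $S\in\Acal$ with $D_S\not\subset A_1$ and with $d:=\dim D_S$ maximal. Then $d\le n-2$, the pair $(A,A_1)$ has relative dimension $d$, and $\dim(D_S\cap A_1)<d$. So the fundamental class of the torus $D_S$ is nonzero in $H_d(A,A_1)$, again a contradiction.

Thus $A=A_1$. Each torus $D_S$ with $S\in\Acal$ is then contained in a single $D_e$, with $e$ an edge of $\Gamma$. This means that the ends of $e$ are joined by a path in $S$, and so $D_S\subset D_e$ for every $X$. This proves (iii).
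\end{proof}

\begin{example}
For a general diagonal arrangement there is no formula for the homotopy fiber in terms of the space $\Omega X$ alone. Take $n=3$ and $B=\{a\}$, and let $A\subset X^3$ consist of the points of the form $(x,x,a)$, $(x,a,x)$ or $(a,x,x)$. Then $A\cong X\vee X\vee X$. The components of the homotopy fiber are the cosets of the image of $\pi_1(A)$ in $\pi^3$, and for abelian $\pi$ these form the group $\pi/2\pi$. The spaces $K(\ZZ/4,1)$ and $K(\ZZ/2\times\ZZ/2,1)$ have homotopy equivalent loop spaces, but their fibers have two and four components respectively.
\end{example}

\end{document}
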